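\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\KVar}{K_0\mathrm{Var}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Iv}{Iv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

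\title[Grothendieck classes of involution varieties via intersection numbers]{Grothendieck classes of quadrics and involution varieties\\ via intersection numbers modulo $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using noncommutative motives, Tabuada proved that the Grothendieck class of a quadric, or of an involution variety, determines its even Clifford algebra and its signature. In this article we give a short proof which uses no motives. It rests on a single integer, the rank of the intersection pairing modulo $2$. This integer is additive on the Grothendieck ring of varieties, and on a quadric it is twice the Witt index. As a by-product, over any field of characteristic zero, odd-dimensional quadrics with the same Grothendieck class are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $k$ be a field of characteristic zero. The {\em Grothendieck ring of varieties} $\KVar(k)$ has one generator $[X]$ for each isomorphism class of $k$-varieties and one relation $[X]=[Z]+[X\setminus Z]$ for each closed subvariety $Z\subset X$; products are given by $[X][Y]=[X\times Y]$. Deciding whether two varieties have the same class is hard in general. Koll\'ar \cite{Kollar} treated products of conics, and Tabuada \cite{Tits,Tabuada} showed that the class of an involution variety retains the classical invariants of the involution. The proof in \cite{Tabuada} goes through noncommutative Chow, numerical and radical motives, cancellation theorems for these, and, for the signature, classical numerical motives. This suggests the following question:

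\smallskip

{\em Question: Can all these invariants be recovered from one elementary additive function on $\KVar$?}

\smallskip

\noindent
We show that they can, provided that the function is evaluated over field extensions of $k$.

\subsection*{Statement of results - quadrics}
All quadratic forms are non-degenerate. A form $q$ has a projective quadric $Q_q$, a Witt index $w(q)$, an even Clifford algebra $C_0(q)$, a signature $\sgn_P(q)$ at each ordering $P$ of $k$, and, in even dimension, a (signed) discriminant $\delta(q)\in k^\times/(k^\times)^2$; consult \cite{Lam}.

\begin{theorem}[Tabuada \cite{Tabuada}]\label{thm:quadrics}
Non-zero quadratic forms $q,q'$ over $k$ with $[Q_q]=[Q_{q'}]$ satisfy:
\begin{itemize}
\item[(i)] $\dim(q)=\dim(q')$;
\item[(ii)] $\delta(q)=\delta(q')$, if this dimension is even;
\item[(iii)] $C_0(q)\simeq C_0(q')$ as $k$-algebras;
\item[(iv)] $|\sgn_P(q)|=|\sgn_P(q')|$ at all orderings $P$ of $k$.
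\end{itemize}
\end{theorem}

Our argument also yields the following, which is not contained in \cite{Tabuada}. There, the isomorphism of the quadrics is obtained when $\dim(q)\leq 4$ or under hypotheses on $k$.

\begin{corollary}\label{cor:witt}
In the setting of Theorem \ref{thm:quadrics}, we have $w(q_K)=w(q'_K)$ for every field extension $K/k$. If $\dim(q)$ is odd or at most $6$, then $Q_q\simeq Q_{q'}$.
\end{corollary}

\subsection*{Statement of results - involution varieties}
Let $(A,\ast)$ be a central simple $k$-algebra of degree $n$ with an orthogonal involution. Its {\em involution variety} $\Iv(A,\ast)$ is the closed subvariety of the Severi-Brauer variety $\SB(A)$ formed by the isotropic right ideals of reduced dimension $1$; consult \cite{Tao}. It is smooth and projective of dimension $n-2$ (empty if $n=1$). We denote by $C_0(A,\ast)$, $\sgn_P(A,\ast)$ and, for $n$ even, $\delta(A,\ast)$ the Clifford algebra, the signatures and the discriminant; consult \cite[\S\S7, 8, 11]{KMRT}. If $A$ is split, then $\ast$ is adjoint to a quadratic form $q$, and these objects are $Q_q$, $C_0(q)$, $|\sgn_P(q)|$ and $\delta(q)$. Theorem \ref{thm:quadrics} is therefore the split case of the main theorem:

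\begin{theorem}[Tabuada \cite{Tabuada}]\label{thm:main}
Central simple $k$-algebras with orthogonal involution $(A,\ast)$ and $(A',\ast')$ with $[\Iv(A,\ast)]=[\Iv(A',\ast')]$ satisfy:
\begin{itemize}
\item[(i)] $A$ and $A'$ have the same degree $n$;
\item[(ii)] $\delta(A,\ast)=\delta(A',\ast')$, if $n$ is even;
\item[(iii)] $C_0(A,\ast)\simeq C_0(A',\ast')$ as $k$-algebras;
\item[(iv)] $A\simeq A'$;
\item[(v)] $\sgn_P(A,\ast)=\sgn_P(A',\ast')$ at all orderings $P$ of $k$.
\end{itemize}
There are two exceptional cases. If $n=4$ and the discriminant is trivial, items {\rm (iii)-(v)} require the extra hypothesis $[A]=[A']$ in $\Br(k)$. If $n=2$ and the discriminant is non-trivial, items {\rm (iv)-(v)} require this hypothesis.
\end{theorem}

\begin{remark}[The exceptional cases]
In the first case \cite{Tabuada} imposes the stronger condition that $A$ and $A'$ be split, and shows by an example that some condition is needed. The second case is not singled out in \cite{Tabuada}, but items (iv)-(v) can fail there. Over $\bbR$, take $\mathrm{M}_2(\bbR)$ with the transpose, and Hamilton's quaternions with any orthogonal involution. Both involution varieties consist of two conjugate complex points, while the signatures are $2$ and $0$.
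\end{remark}

The proof has two steps. In \S\ref{sec:rank} we check that the rank $\rho$ of the intersection pairing modulo $2$ respects the blow-up relations, and that $\rho(Q_q)=2w(q)$. In \S\ref{sec:proof} we evaluate $\rho$ over function fields, which gives the algebras, and over real closures, which gives the signatures. As $\rho$ takes values in $\bbZ$, no cancellation theorem is needed, and neither is the $K$-theory of involution varieties. The one deep input is Bittner's presentation of $\KVar$, on which the measures of \cite{Tabuada} can also be built. The other inputs are textbook facts, stated in \S\ref{sec:preliminaries}.

\begin{remark}[Earlier work]
For an involution variety, $\rho$ is the rank of the {\em Tate trace} of De Clercq and Qu\'eguiner-Mathieu \cite{DCQM}, and Proposition \ref{prop:value} is the numerical form of their computation of that trace, which goes back to Rost \cite{Rost}. They use Tate traces over field extensions to classify motives, extending a criterion of Vishik for quadrics. Chow groups modulo numerical equivalence with finite coefficients are studied in \cite{Vishik}, and Theorem \ref{thm:rank} could also be derived from the motivic Euler characteristic of Gillet and Soul\'e \cite{GS}. Rost's stratification and Springer's theorem already appear in the treatment of signatures in \cite{Tabuada}. Lemma \ref{lem:generic} is an instance of the generic splitting method of Amitsur \cite{Amitsur} and Knebusch \cite{Knebusch}; for comparisons of quadratic forms with the same Witt indices over all extensions, consult \cite{Izhboldin,Hoffmann}. Our contribution is to apply $\rho$ directly to the Grothendieck ring and to show that it accounts for items (ii)-(v) all at once.
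\end{remark}

\section{Preliminaries}\label{sec:preliminaries}
In \S\S\ref{sec:preliminaries}-\ref{sec:rank}, $F$ is any field of characteristic zero. Subscripts denote extension of scalars, $\bbH$ is the hyperbolic plane, $q_\an$ is the anisotropic part of $q$, and $\bbL:=[\bbA^1]$.

\subsection{Bittner's presentation}\label{sub:Bittner}
By \cite[Thm.~3.1 and Rk.~3.2]{Bittner}, the abelian group $\KVar(F)$ is generated by the classes of smooth projective varieties, with defining relations $[\emptyset]=0$ and
\begin{equation}\label{eq:Bittner}
[Y]-[E]=[X]-[Z]\,.
\end{equation}
Here $Y$ is the blow-up of a smooth projective $X$ along a smooth closed subvariety $Z$, and $E$ is the exceptional divisor. For example, the Poincar\'e polynomial respects these relations. Its degree is twice the dimension, so $[X]$ determines $\dim(X)$; consult also \cite[Chap.~2, Cor.~3.5.12]{CLNS}.

\subsection{Chow rings}\label{sub:Chow}
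For $X$ smooth and projective, let $\Ch(X)$ be its total Chow ring modulo $2$, and let $\deg\colon\Ch(X)\to\bbF_2$ be the degree over $F$ of the zero-dimensional component. We use three facts.
\begin{itemize}
\item[(C1)] Integral cycles on $X$ modulo numerical equivalence form a finitely generated group \cite[Prop.~3.2.7.1]{Andre}.
\item[(C2)] Let $p\colon E\to Z$ be the bundle of lines in a vector bundle of rank $c\geq1$ on a smooth projective $Z$. Put $h:=c_1(\mathcal{O}_E(1))$ and $s_i:=p_\ast(h^i)$. Then $s_i=0$ for $i<c-1$, $s_{c-1}=1$, and each element of $\Ch(E)$ is uniquely of the form $\sum_{i=0}^{c-1}h^ip^\ast x_i$ with $x_i\in\Ch(Z)$ \cite[Prop.~3.1 and Thm.~3.3]{Fulton}.
\item[(C3)] In \eqref{eq:Bittner}, let $Z$ have pure codimension $c\geq 1$, and write $f\colon Y\to X$, $e\colon E\to Y$, $p\colon E\to Z$ for the natural maps. Then each element of $\Ch(Y)$ is uniquely of the form $f^\ast a+\sum_{i=0}^{c-2}e_\ast(h^ip^\ast x_i)$ with $a\in\Ch(X)$ and $x_i\in\Ch(Z)$ \cite[Prop.~6.7]{Fulton}. Since $\mathcal{O}_Y(E)|_E=\mathcal{O}_E(-1)$ and we work modulo $2$, the operator $e^\ast e_\ast$ is multiplication by $h$.
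\end{itemize}

\subsection{Clifford algebras}\label{sub:Clifford}
Let $(A,\ast)$ be an algebra with orthogonal involution of degree $n$ over $F$. Then $2[A]=0$ in $\Br(F)$, and $C:=C_0(A,\ast)$ has dimension $2^{n-1}$ and commutes with extension of scalars. For $n$ even, $C$ has center $F[t]/(t^2-\delta)$, where $\delta:=\delta(A,\ast)$. It is simple if $\delta\neq1$, and is a product $C^+\times C^-$ of central simple $F$-algebras of equal dimension if $\delta=1$ \cite[Thm.~8.10]{KMRT}. For $n$ odd, $A$ is split and $C$ is a tensor product of quaternion algebras \cite[Chap.~V]{Lam}; we then put $C^+=C^-:=C$.

We call $(A,\ast)$ {\em inner} if $n$ is odd or $\delta=1$. In the inner case,
\begin{equation}\label{eq:relations}
[C^-]=[C^+]+[A]\qquad\text{and}\qquad 2[C^+]\in\{0,[A]\}\,.
\end{equation}
This is clear for $n$ odd. For $n$ even it follows from \cite[Thm.~9.12]{KMRT}, according to which the pair $(2[C^+],\,[C^+]+[C^-])$ equals $(0,[A])$ if $4\mid n$, and $([A],0)$ otherwise. We say that $C$ is {\em split} if $(A,\ast)$ is inner and $[C^+]=[C^-]=0$.

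\begin{lemma}\label{lem:small}
Let $q$ be a non-zero quadratic form over $F$.
\begin{itemize}
\item[(a)] If $\dim(q_\an)\leq1$, then $C_0(q)$ is split.
\item[(b)] If $C_0(q)$ is split, then $\dim(q_\an)\notin\{2,3,4\}$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $C_0(\varphi\perp\bbH)\simeq\mathrm{M}_2(C_0(\varphi))$ for $\varphi\neq0$ \cite[Chap.~V, \S2]{Lam}. Since $C_0(\langle a\rangle)=F$ and $C_0(\bbH)=F\times F$, this gives (a). In (b), suppose that $\dim(q_\an)\in\{2,3,4\}$. By the same formula $C_0(q_\an)$ is split; in particular, $\delta(q_\an)=1$ in dimension $4$. So $q_\an$ is similar to $\langle1,-a\rangle$, $\langle1,-a,-b\rangle$ or $\langle1,-a,-b,ab\rangle$, with even Clifford algebra $F[t]/(t^2-a)$, $(a,b)$ or $(a,b)\times(a,b)$, respectively. In each case the form is isotropic when the algebra is split \cite[Chap.~III, Thm.~2.7]{Lam}, a contradiction.
\end{proof}

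\subsection{Brauer kernels}\label{sub:Brauer}
Write $\Br(K/F)$ for the kernel of $\Br(F)\to\Br(K)$. Call $K/F$ {\em regular} if $F$ is algebraically closed in $K$. Function fields of geometrically integral varieties are regular, and so are towers of regular extensions. We need two classical kernels.
\begin{itemize}
\item[(B1)] If $B$ is a central simple $F$-algebra, then $\Br(F(\SB(B))/F)=\langle[B]\rangle$ \cite[Thm.~9.3]{Amitsur}.
\item[(B2)] If $\dim(q)\geq5$, or if $\dim(q)=4$ and $\delta(q)\neq1$, then $\Br(F(Q_q)/F)=0$.
\end{itemize}
We recall why (B2) holds. For $X$ smooth, projective and geometrically integral, the sequence
$$\Pic(X)\longrightarrow\Pic(X_{\overline F})^{\mathrm{Gal}(\overline F/F)}\longrightarrow\Br(F)\longrightarrow\Br(F(X))$$
is exact \cite[\S\S3.5, 5.4]{CTS}. For $X=Q_q$ as in (B2), the second group is generated by the hyperplane class, which is defined over $F$. Indeed, this class generates $\Pic(X_{\overline F})$ if $\dim(q)\geq5$. If $\dim(q)=4$, it is the sum of the two rulings, which form a basis and are exchanged by the Galois group because $\delta(q)\neq 1$.

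\section{Intersection rank}\label{sec:rank}
For a smooth projective $F$-variety $X$, let $\rho(X)$ be the rank of the symmetric bilinear form
$$\Ch(X)\times\Ch(X)\longrightarrow\bbF_2\,,\qquad (x,y)\mapsto\deg(xy)\,,$$
that is, the codimension of its radical. It is finite by (C1). Clearly $\rho(\Spec F)=1$, and $\rho(X)=0$ if all closed points of $X$ have even degree.

\begin{theorem}\label{thm:rank}
The function $\rho$ extends to a group homomorphism $\rho\colon\KVar(F)\to\bbZ$, and $\rho(\bbL\xi)=\rho(\xi)$ for all $\xi\in\KVar(F)$.
\end{theorem}
\begin{proof}
Let $Z$ be smooth and projective, and let $S=(S_{ij})$ be an invertible $m\times m$ matrix over the commutative ring $\Ch(Z)$. The form $\sum_{i,j}\deg(x_iS_{ij}y_j)$ on $\Ch(Z)^m$ has rank $m\rho(Z)$, because it is obtained from $\sum_i\deg(x_iy_i)$ by applying the automorphism $S$ to the second argument. We use this twice.

First, let $E\to Z$ be as in (C2). By the projection formula, $\deg(h^ip^\ast x\cdot h^jp^\ast y)=\deg(xs_{i+j}y)$. The matrix $(s_{i+j})_{0\leq i,j\leq c-1}$ has ones on the antidiagonal and zeros above it, so it is invertible. Hence
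\begin{equation}\label{eq:bundle}
\rho(E)=c\,\rho(Z)\,.
\end{equation}

Next, consider a relation \eqref{eq:Bittner}. Since $\rho$ is additive on disjoint unions and the components of $Z$ can be blown up one at a time, we may assume that $X$ and $Z$ are connected and that $Z$ has codimension $c\geq1$. With the notation of (C3), the projection formula gives, for $0\leq i,j\leq c-2$,
\begin{align*}
\deg(f^\ast a\cdot f^\ast b)&=\deg(ab)\,,\\
\deg\big(f^\ast a\cdot e_\ast(h^jp^\ast y)\big)&=\deg(a|_Z\, s_j\,y)=0\,,\\
\deg\big(e_\ast(h^ip^\ast x)\cdot e_\ast(h^jp^\ast y)\big)&=\deg(x\,s_{i+j+1}\,y)\,.
\end{align*}
The matrix $(s_{i+j+1})_{0\leq i,j\leq c-2}$ again has ones on the antidiagonal and zeros above it. So $\Ch(Y)$ is the orthogonal sum of $\Ch(X)$ and of a form of rank $(c-1)\rho(Z)$. Together with \eqref{eq:bundle}, this gives $\rho(Y)-\rho(E)=\rho(X)-\rho(Z)$. By \S\ref{sub:Bittner}, $\rho$ extends to $\KVar(F)$.

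Finally, \eqref{eq:bundle} for $Z\times\bbP^1$ reads $\rho((1+\bbL)[Z])=2\rho([Z])$, and the classes $[Z]$ generate $\KVar(F)$.
\end{proof}

\begin{proposition}\label{prop:value}
Let $(A,\ast)$ be an algebra with orthogonal involution over $F$. Then
$$\rho(\Iv(A,\ast))=\begin{cases}2w(q)&\text{if $A$ is split and $\ast$ is adjoint to $q$,}\\ 0&\text{if $A$ is not split.}\end{cases}$$
\end{proposition}
\begin{proof}
The residue field of a closed point of $\Iv(A,\ast)\subset\SB(A)$ splits $A$, so its degree annihilates $[A]$. If $A$ is not split, then $[A]$ has order $2$. All these degrees are then even, and $\rho=0$.

We prove $\rho(Q_q)=2w(q)$ by induction on $w(q)$. If $q$ is anisotropic, all closed points of $Q_q$ have even degree by Springer's theorem \cite[Cor.~71.3]{EKM}, so $\rho(Q_q)=0$. Otherwise $q=\varphi\perp\bbH$, and $Q_q$ has equation $\varphi(x)+uv=0$. The locus $u\neq0$ is an affine space of dimension $\dim(\varphi)$. The locus $u=0$ is the cone over $Q_\varphi$, which is the disjoint union of its vertex and a line bundle over $Q_\varphi$. Thus
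$$[Q_q]=\bbL^{\dim(\varphi)}+1+\bbL[Q_\varphi]\,,$$
where $Q_\varphi=\emptyset$ if $\dim(\varphi)\leq1$. By Theorem \ref{thm:rank}, $\rho(Q_q)=2+\rho(Q_\varphi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Put $X:=\Iv(A,\ast)$, let $n$, $\delta$, $C$, $C^\pm$ be as in \S\ref{sub:Clifford}, and use primes for the objects attached to $(A',\ast')$. The hypothesis $[X]=[X']$ is symmetric and survives any extension of the base field. By Theorem \ref{thm:rank},
\begin{equation}\label{eq:key}
\rho(X_K)=\rho(X'_K)\qquad\text{for every field extension }K/k\,.
\end{equation}
The next lemma provides the fields over which we test this equality.

\begin{lemma}\label{lem:generic}
Let $(A,\ast)$ be any algebra with orthogonal involution over $k$.
\begin{itemize}
\item[(a)] If $n\geq5$, or if $n=4$ and $\delta\neq1$, there is an extension $K/k$ with $\rho(X_K)>0$ and $\Br(K/k)=\langle[A]\rangle$.
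\item[(b)] If $(A,\ast)$ is inner, there is a regular extension $K/k$ with $\rho(X_K)=2\lfloor n/2\rfloor$ and $\Br(K/k)=\langle[A],[C^+]\rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
Over $F:=k(\SB(A))$ the algebra $A$ is split, so $\ast$ becomes adjoint to a quadratic form $q$.

(a) Take $K:=F(Q_q)$. Then $q_K$ is isotropic, so $\rho(X_K)>0$. As $F/k$ is regular, a non-trivial discriminant stays non-trivial over $F$. Hence $\Br(K/F)=0$ by (B2), and $\Br(K/k)=\langle[A]\rangle$ by (B1).

(b) Let $L:=F(\SB(C^+_F))$. This is a regular extension of $k$, and (B1) applied twice gives $\Br(L/k)=\langle[A],[C^+]\rangle$. By \eqref{eq:relations}, $C_0(q_L)=C_L$ is split. Among the regular extensions $K/L$ with $\Br(K/L)=0$, choose one for which $w(q_K)$ is largest, and let $\varphi:=(q_K)_\an$. If $\dim(\varphi)\geq5$, then by (B2) the field $K(Q_\varphi)$ is another such extension, and it has a larger Witt index. So $\dim(\varphi)\leq4$, and Lemma \ref{lem:small}(b) forces $\dim(\varphi)\leq1$. This means that $w(q_K)=\lfloor n/2\rfloor$.
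\end{proof}

We treat item (iv) before item (iii), which depends on it.

\medskip

\noindent
{\bf Proof of item (i).} By \S\ref{sub:Bittner}, $X$ and $X'$ are both empty or have the same dimension, so $n=n'$. If $n=1$ the other items are trivial, and from now on $n\geq2$.

\medskip

\noindent
{\bf Proof of item (ii).} We prove a little more, for use in item (iii).

\begin{proposition}\label{prop:inner}
If $[X]=[X']$ and $(A,\ast)$ is inner, then $(A',\ast')$ is inner and $[C'^+]\in\langle[A],[C^+]\rangle$.
\end{proposition}
\begin{proof}
Take $K$ as in Lemma \ref{lem:generic}(b). By \eqref{eq:key}, $\rho(X'_K)=2\lfloor n/2\rfloor>0$. By Proposition \ref{prop:value}, $A'_K$ is split and $\ast'_K$ is adjoint to a form of Witt index $\lfloor n/2\rfloor$. So $C'_K$ is split by Lemma \ref{lem:small}(a). In particular, for $n$ even, $\delta'$ is a square in $K$, and therefore in $k$ since $K/k$ is regular. Thus $(A',\ast')$ is inner, and $[C'^+]$ lies in $\Br(K/k)=\langle[A],[C^+]\rangle$.
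\end{proof}

Let $n$ be even. Proposition \ref{prop:inner}, applied over $k(\sqrt\delta)$, shows that $\delta'$ is a square in this field, that is, $\delta'\in\{1,\delta\}$. By symmetry $\delta\in\{1,\delta'\}$. Hence $\delta=\delta'$.

\medskip

\noindent
{\bf Proof of item (iv).} Since the degrees agree, it suffices to show that $[A]=[A']$. If $n$ is odd, both algebras are split. They are also split if $n=2$ and $\delta=1$, by \eqref{eq:relations}, because then $C^\pm=C'^\pm=k$. In the two exceptional cases the equality is assumed. In all other cases Lemma \ref{lem:generic}(a) applies to both algebras, by item (ii). Take $K$ as in that lemma for $(A,\ast)$. Then $\rho(X'_K)>0$ by \eqref{eq:key}, so $K$ splits $A'$ by Proposition \ref{prop:value}. Thus $[A']\in\{0,[A]\}$. By symmetry $[A]\in\{0,[A']\}$, and so $[A]=[A']$.

\medskip

\noindent
{\bf Proof of item (iii).} If $n=2$, then $C=k[t]/(t^2-\delta)$ and item (ii) applies. Otherwise we have $[A]=[A']$. What follows uses only this equality and $[X]=[X']$, and both survive extension of scalars.

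Suppose first that the involutions are inner. Let $\gamma$ and $\gamma'$ be the images of $[C^+]$ and $[C'^+]$ in $\Br(k)/\langle[A]\rangle$. They are killed by $2$, by \eqref{eq:relations}, and each is a multiple of the other, by Proposition \ref{prop:inner}. So $\gamma=\gamma'$. By \eqref{eq:relations} again, the pair $([C'^+],[C'^-])$ equals $([C^+],[C^-])$ or $([C^-],[C^+])$. Brauer equivalent algebras of the same dimension are isomorphic, so $C\simeq C'$.

Suppose now that $n$ is even and $\delta=\delta'\neq1$. The simple algebras $C$ and $C'$ both have center isomorphic to $l:=k(\sqrt\delta)$. The involutions become inner over $l$, so $C\otimes_kl\simeq C'\otimes_kl$ by the previous case. As $k$-algebras,
$$C\otimes_kl\simeq C\otimes_l(l\otimes_kl)\simeq C\times C\,,$$
and likewise for $C'$. Comparing simple factors, we obtain $C\simeq C'$.

\medskip

\noindent
{\bf Proof of item (v).} Let $R$ be the real closure of $k$ at $P$. By item (iv), $A_R$ and $A'_R$ are both split or both non-split. By \cite[Thm.~1]{LT}, $\sgn_P(A,\ast)$ is $0$ if $A_R$ is not split, and is $|\sgn(q)|$ if $\ast_R$ is adjoint to a form $q$. In the non-split case both signatures therefore vanish. In the split case, Sylvester's law of inertia and Proposition \ref{prop:value} give
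$$\sgn_P(A,\ast)=n-2w(q)=n-\rho(X_R)\,,$$
and likewise for $(A',\ast')$. We conclude by \eqref{eq:key}. \qed

\section{Proof of Corollary \ref{cor:witt}}
The equality of the Witt indices is \eqref{eq:key} combined with Proposition \ref{prop:value}. If $\dim(q)\leq2$, the quadrics are empty or are determined by the discriminant, so Theorem \ref{thm:quadrics} applies. For $\dim(q)\geq 3$ we use a theorem of Izhboldin \cite{Izhboldin} (consult also \cite{Hoffmann}), which plays no role in the proof of Theorem \ref{thm:main}: two forms of the same dimension with the same Witt index over every field extension are similar, provided that the dimension is odd or at most $6$. Similar forms have isomorphic quadrics. \qed

\begin{thebibliography}{00}

\bibitem{Amitsur} S.~A.~Amitsur, {\em Generic splitting fields of central simple algebras}. Ann. of Math. (2) {\bf 62} (1955), 8--43.

\bibitem{Andre} Y.~Andr\'e, {\em Une introduction aux motifs}. Panoramas et Synth\`eses {\bf 17}, Soci\'et\'e Math\'ematique de France, 2004.

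\bibitem{Bittner} F.~Bittner, {\em The universal Euler characteristic for varieties of characteristic zero}. Compos. Math. {\bf 140} (2004), 1011--1032.

\bibitem{CLNS} A.~Chambert-Loir, J.~Nicaise and J.~Sebag, {\em Motivic integration}. Progress in Mathematics {\bf 325}, Birkh\"auser, 2018.

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, {\em The Brauer--Grothendieck group}. Springer, 2021.

\bibitem{DCQM} C.~De Clercq and A.~Qu\'eguiner-Mathieu, {\em Higher Tate traces of Chow motives}. arXiv:2302.12311.

\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, {\em The algebraic and geometric theory of quadratic forms}. AMS Colloquium Publications {\bf 56}, 2008.

\bibitem{Fulton} W.~Fulton, {\em Intersection theory}. Second edition, Springer, 1998.

\bibitem{GS} H.~Gillet and C.~Soul\'e, {\em Descent, motives and $K$-theory}. J. Reine Angew. Math. {\bf 478} (1996), 127--176.

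\bibitem{Hoffmann} D.~W.~Hoffmann, {\em Motivic equivalence and similarity of quadratic forms}. Doc. Math., Extra Vol.: Alexander S. Merkurjev's Sixtieth Birthday (2015), 265--275.

\bibitem{Izhboldin} O.~T.~Izhboldin, {\em Motivic equivalence of quadratic forms}. Doc. Math. {\bf 3} (1998), 341--351.

\bibitem{Knebusch} M.~Knebusch, {\em Generic splitting of quadratic forms, I}. Proc. London Math. Soc. (3) {\bf 33} (1976), 65--93.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, {\em The book of involutions}. AMS Colloquium Publications {\bf 44}, 1998.

\bibitem{Kollar} J.~Koll\'ar, {\em Conics in the Grothendieck ring}. Adv. Math. {\bf 198} (2005), 27--35.

\bibitem{Lam} T.-Y.~Lam, {\em Introduction to quadratic forms over fields}. Graduate Studies in Mathematics {\bf 67}, AMS, 2005.

\bibitem{LT} D.~Lewis and J.-P.~Tignol, {\em On the signature of an involution}. Arch. Math. {\bf 60} (1993), 128--135.

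\bibitem{Rost} M.~Rost, {\em The motive of a Pfister form}. Preprint, \url{https://www.math.uni-bielefeld.de/~rost/motive.html}.

\bibitem{Tits} G.~Tabuada, {\em Jacques Tits motivic measure}. Math. Ann. {\bf 382} (2022), 1245--1278.

\bibitem{Tabuada} G.~Tabuada, {\em Grothendieck classes of quadrics and involution varieties}. arXiv:2206.04653.

\bibitem{Tao} D.~Tao, {\em A variety associated to an algebra with involution}. J. Algebra {\bf 168} (1994), 479--520.

\bibitem{Vishik} A.~Vishik, {\em Isotropic motives}. J. Inst. Math. Jussieu {\bf 21} (2022), 1271--1330.

\end{thebibliography}
\end{document}
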